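\documentclass[12pt,tbtags,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HQ}{\mathcal{Q}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HV}{\mathcal{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spa}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

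\begin{document}
\title[Approximate spectral synthesis]{Approximate spectral synthesis for analytic multiplication operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A15; Secondary: 46E22, 47B35, 30C85}
\keywords{Approximate spectral synthesis, weak* generator, analytic capacity, Bergman space}

\begin{abstract} Lin, Lu, and Zu prove Nikol'skii's approximate spectral synthesis for the adjoint of the shift on a class of spaces that contains the Hardy space and all radially weighted Bergman spaces. They ask for which analytic multipliers $\varphi$ the same is true of $M_\varphi^*$. In this paper we answer their question: this happens exactly when the range of $\varphi$ is the range of a weak* generator of $H^\infty$ minus a set of analytic capacity zero. For arbitrary $\varphi$ we identify the invariant subspaces that can be approximated. These results hold in any number of variables. On Bergman spaces of the disc we also determine the symbols for which the approximation is always possible in the strong operator topology. \end{abstract}

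\maketitle
\tableofcontents

\section{Introduction}
Let $T$ be a bounded operator on a separable Hilbert space $\HH$. Subspaces will be understood to be closed, and $P_\HE$ will denote the orthogonal projection onto $\HE$. The lower limit of a sequence of subspaces $\HE_n\subseteq \HH$ is
$$\liminf \HE_n=\{f\in \HH: \dist(f,\HE_n)\to 0\}.$$
If each $\HE_n$ is invariant for $T$, then so is the lower limit.

\begin{definition} (a) $T$ has \emph{weak approximate spectral synthesis}, if every $T$-invariant subspace $\HQ$ equals $\liminf \HE_n$ for some sequence of finite dimensional $T$-invariant subspaces $\HE_n$.

(b) $T$ has \emph{strong approximate spectral synthesis}, if one can always choose the $\HE_n$ so that $P_{\HE_n}\to P_\HQ$ in the strong operator topology.
\end{definition}

The convergence in (b) holds, if and only if $\HQ=\liminf \HE_n$ and $\HQ^\perp=\liminf \HE_n^\perp$. Thus both properties are preserved by similarity.

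The backward shift on the Hardy space $H^2$ of the unit disc $\D$ has nonzero invariant subspaces that contain no eigenvectors. Nevertheless, it has approximate spectral synthesis, see \cite{DSS}, and in 1978 Nikol'skii asked whether the weak property persists in other spaces of analytic functions, \cite{Nik}. Shimorin proved that it holds for $M_z^*$ on the Bergman space, \cite{Shi00}, and on certain weighted Bergman spaces, \cite{Shi03}. The strong property fails on the Bergman space, because there are invariant subspaces $\HM$ whose index $\dim \HM\ominus z\HM$ exceeds one. Chen, Fang, and Guo recently showed that it holds on the Dirichlet space, \cite[Corollary 7.6]{CFG}. The following theorem of Lin, Lu, and Zu covers $H^2$ and all radially weighted Bergman spaces, \cite{LLZ}.

\begin{theo} Let $w_n>0$ be such that $w_{n+1}/w_n$ is nondecreasing with limit $1$. Let $\HH$ be the space of analytic functions on $\D$ with $\sum_n w_n|\hat f(n)|^2<\infty$, equipped with any equivalent Hilbert space norm. Then $M_z^*$ has weak approximate spectral synthesis.
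\end{theo}

At the end of Section 4.1 of \cite{LLZ} the authors ask for which multipliers $\varphi$ of such a space the operator $M_\varphi^*$ has weak approximate spectral synthesis. Here $M_\varphi f=\varphi f$. We will give a complete answer, and we will do so for a larger class of spaces.

\begin{definition} Let $X\subseteq \C^d$ be a bounded domain. A Hilbert space $\HH$ of analytic functions on $X$ with bounded point evaluations is called \emph{admissible}, if $1\in \HH$, every $u\in H^\infty(X)$ is a multiplier of $\HH$, and $\|M_u\|=\|u\|_\infty$ for all such $u$ with respect to some equivalent Hilbert space norm.
\end{definition}

The spaces in the above Theorem are admissible by von Neumann's inequality. So are the Bergman spaces of bounded domains and the Hardy spaces of the ball and the polydisc. Our statements are not affected by a change to an equivalent norm, so we will assume that $\|M_u\|=\|u\|_\infty$.

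From now on $\HH$ is an admissible space with reproducing kernel $k$, the function $\varphi\in H^\infty(X)$ is not constant, and
$$\Omega=\varphi(X).$$
Then $\Omega$ is a bounded domain in the plane, and $H^\infty(\Omega)$ inherits a weak* topology from $L^\infty(\Omega,dA)$. A function $\sigma\in H^\infty(\D)$ is a \emph{weak* generator}, if the polynomials in $\sigma$ are weak* dense in $H^\infty(\D)$. Such functions are univalent, and Sarason characterized their ranges geometrically, \cite{Sar66}. For example, every Jordan domain occurs, \cite{Far}.

A relatively closed subset $E$ of an open set $W\subseteq \C$ is \emph{removable}, if it is nowhere dense and every function in $H^\infty(W\setminus E)$ extends analytically to $W$. It is classical that this happens, if and only if every compact subset of $E$ has analytic capacity zero, see \cite{Gar72}. In particular, the notion does not depend on $W$. A metric description of these sets is due to Tolsa, \cite{Tol}.

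\begin{theorem}\label{main} The following are equivalent:
\begin{enumerate}
\item[(i)] $M_\varphi^*$ has weak approximate spectral synthesis,
\item[(ii)] the polynomials are weak* dense in $H^\infty(\Omega)$,
\item[(iii)] there is a weak* generator $\sigma$ such that $\Omega\subseteq \sigma(\D)$ and $\sigma(\D)\setminus\Omega$ is removable.
\end{enumerate}
\end{theorem}

We will prove this in Section \ref{SecWeakStar}. Note that the answer depends only on the range of $\varphi$, and not on the space or on the number of times the values are taken. The case $\varphi(z)=z$ is the theorem of Lin, Lu, and Zu, and our argument does not use their result.

Theorem \ref{main} will be deduced from a statement about individual subspaces, which requires no assumption on $\Omega$. For $\lambda\in \Omega$ set
$$\HV_\lambda=\spa\{k_w: \varphi(w)=\lambda\}, \qquad \HV=\bigcup_{\lambda\in \Omega}\HV_\lambda,$$
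where only finite linear combinations are taken. If $v\in \HV_\lambda$ and $h\in H^\infty(\Omega)$, then $M_{h\circ\varphi}^*v=\overline{h(\lambda)}v$. We call a subspace \emph{elementary}, if it is spanned by a finite, possibly empty, subset of $\HV$.

\begin{theorem}\label{subspaces} For a subspace $\HQ\subseteq \HH$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\HQ$ is a lower limit of finite dimensional $M_\varphi^*$-invariant subspaces,
\item[(ii)] $\HQ$ is a lower limit of elementary subspaces,
\item[(iii)] $M_{h\circ \varphi}^*\HQ\subseteq \HQ$ for every $h\in H^\infty(\Omega)$.
\end{enumerate}
\end{theorem}

For strong approximation the valence of $\varphi$ does matter. For $m\in \N$ let
$$\Omega_m=\{\lambda\in \Omega: \varphi^{-1}(\{\lambda\}) \text{ contains at least } m \text{ distinct points}\}.$$
These sets are open (see Lemma \ref{charts}), and $\Omega_1=\Omega$.

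\begin{theorem}\label{strong} Let $\HQ$ satisfy the conditions of Theorem \ref{subspaces}. Suppose that either

(a) for some $m$ the set $\Omega\setminus \Omega_m$ is removable and there are $f_1,\dots,f_m\in \HH$ such that $\HQ^\perp$ is the closure of $\{\sum_{j=1}^m (h_j\circ \varphi)f_j: h_j\in H^\infty(\Omega)\}$, or

(b) $\Omega\setminus\Omega_m$ is removable for every $m$.

\noindent Then there are elementary subspaces $\HE_n$ such that $P_{\HE_n}\to P_\HQ$ strongly.
\end{theorem}

If $d\ge 2$, then every nonempty fiber of $\varphi$ is infinite, so that (b) is automatic. Together with Theorem \ref{subspaces} this gives the following.

\begin{corollary} If $d\ge 2$, then weak and strong approximate spectral synthesis for $M_\varphi^*$ are equivalent.
\end{corollary}

On the Bergman spaces of the disc condition (b) turns out to be necessary. We say that an admissible space on $\D$ is of \emph{Bergman type}, if $\|z^nf\|\to 0$ for each $f\in \HH$ and if $Lf=(f-f(0))/z$ defines a bounded operator on $\HH$ of spectral radius at most $1$. A space as in the theorem of Lin, Lu, and Zu is of Bergman type if $w_n\to 0$, and otherwise it equals $H^2$ with an equivalent norm.

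\begin{theorem}\label{BergmanStrong} Let $\HH$ be of Bergman type. Then $M_\varphi^*$ has strong approximate spectral synthesis, if and only if the polynomials are weak* dense in $H^\infty(\Omega)$ and $\Omega\setminus\Omega_m$ is removable for every $m$.
\end{theorem}

This will be proved in Section \ref{SecBergman}. For inner symbols it shows that the failure of strong synthesis for the Bergman shift is the exception.

\begin{corollary}\label{inner} Let $\HH$ be of Bergman type and let $\varphi$ be a non-constant inner function. Then $M_\varphi^*$ has weak approximate spectral synthesis. It has strong approximate spectral synthesis, if and only if $\varphi$ is not a finite Blaschke product.
\end{corollary}
\begin{proof} If $\varphi$ is a Blaschke product of degree $n$, then $\Omega=\D$ and $\Omega_{n+1}=\emptyset$. Otherwise, by Frostman's theorem \cite[Theorem II.6.4]{Gar81}, $(\varphi-a)/(1-\overline{a}\varphi)$ is an infinite Blaschke product for all $a\in \D$ outside a set of logarithmic capacity zero. Then $\D\setminus \Omega_m$ is removable for each $m$. In either case Theorems \ref{main} and \ref{BergmanStrong} apply.
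\end{proof}

We do not obtain an analogue of Theorem \ref{BergmanStrong} for $H^2$, see Question \ref{HardyQuestion}.

The paper is organized as follows. In Section \ref{SecAverages} we prove a general Hilbert space lemma that produces approximating subspaces from a given family of vectors. It combines a separation argument with a determinantal identity from numerical linear algebra, \cite{DKM}. To apply it one has to understand the functions that are dominated by a given tuple of functions on all vectors in $\HV$. In Section \ref{SecDominated} we factor these functions and we prove Theorem \ref{strong}. Sections \ref{SecFinite} and \ref{SecWeakStar} contain the proofs of Theorems \ref{subspaces} and \ref{main}. In Section \ref{SecBergman} we attach a multilinear operator to each non-removable set on which $\varphi$ has finite valence, and we show that it obstructs strong synthesis. Examples are collected in Section \ref{SecExamples}.

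\section{Averages of projections}\label{SecAverages}

In this section $\HH$ may be any Hilbert space. We write $v\otimes v$ for the operator $x\mapsto \la x,v\ra v$. The first lemma is the formula for the expected projection under a determinantal point process, see Derezi\'nski, Khanna, and Mahoney, \cite[Lemma 5]{DKM}. We include the proof.

\begin{lemma}\label{average} Let $v_1,\dots,v_n\in \HH$ and $S=\sum_{i=1}^n v_i\otimes v_i$. For $J\subseteq\{1,\dots,n\}$ let $\HE_J=\spa\{v_i:i\in J\}$. Then there are $\pi_J\ge 0$ with $\sum_J\pi_J=1$ and
$$(I+S)^{-1}=\sum_J \pi_J(I-P_{\HE_J}).$$
\end{lemma}
\begin{proof} Define $V:\C^n\to \HH$ by $Ve_i=v_i$, so that $S=VV^*$, and let $\Gamma=V^*V$ be the Gram matrix. Write $\Gamma_J$ for its principal submatrices, with $\det \Gamma_\emptyset=1$. Since $\det(I+\Gamma)=\sum_J\det\Gamma_J$, the numbers $\pi_J=\det \Gamma_J/\det(I+\Gamma)$ are nonnegative and add up to $1$.

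Let $x\in \HH$. The Gram determinant of the vectors $v_i$, $i\in J$, together with $x$ equals $\det\Gamma_J\, \dist(x,\HE_J)^2$. We expand into principal minors and then take a Schur complement to obtain
\begin{align*}\sum_J \det\Gamma_J \dist(x,\HE_J)^2&=\det\begin{pmatrix} I+\Gamma& V^*x\\ (V^*x)^*&\|x\|^2\end{pmatrix}\\
&=\det(I+\Gamma)\,\la (I-V(I+\Gamma)^{-1}V^*)x,x\ra.\end{align*}
The lemma follows, because $I-V(I+V^*V)^{-1}V^*=(I+VV^*)^{-1}$.
\end{proof}

Let $\HV$ be a nonempty subset of $\HH$ and let $f_1,\dots,f_m\in \HH$. We say that $g\in \HH$ is \emph{dominated} by $(f_1,\dots,f_m)$, if
\begin{equation}\label{dominated} |\la g,v\ra|^2\le \sum_{j=1}^m|\la f_j,v\ra|^2 \quad\text{for all } v\in \HV.\end{equation}

\begin{lemma}\label{selection} Let $y_1,\dots,y_l\in \HH$ and $\delta>0$. Suppose that $|\la g,y_i\ra|\le \delta$ for each $i$ and each $g$ that is dominated by $(f_1,\dots,f_m)$. Then there is a subspace $\HE$, spanned by a finite subset of $\HV$, such that
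$$\sum_{i=1}^l\dist(y_i,\HE)^2+\sum_{j=1}^m\|P_\HE f_j\|^2\le 3l\delta.$$
\end{lemma}
\begin{proof} Set $\rho(v)=(\sum_j|\la f_j,v\ra|^2)^{1/2}$ and
$$B=\{cv: v\in \HV,\ c\in \C,\ |c|\rho(v)\le 1\}.$$
Then $g$ is dominated, if and only if $|\la g,b\ra|\le 1$ for all $b\in B$. Fix $i$. Since $B$ is balanced, the hypothesis and the Hahn-Banach theorem imply that $y_i/\delta$ lies in the closed convex hull of $B$. Thus there is a finite sum $y'=\sum_s c_sv_s$ with $v_s\in \HV$,
$$\|y_i-y'\|^2<\delta/2, \quad\text{and}\quad \sum_s|c_s|\rho(v_s)\le \delta.$$
We have $\inf_{t>0}(|c|^2/t+t\rho^2)=2|c|\rho$, also when $c\rho=0$. Hence we may choose $t_s>0$ with $\sum_s(|c_s|^2/t_s+t_s\rho(v_s)^2)<5\delta/2$.

Let $S_i=\sum_s t_s\, v_s\otimes v_s$. By the Cauchy-Schwarz inequality
$$|\la x,y_i\ra|^2\le \Big(\|y_i-y'\|^2+\sum_s\frac{|c_s|^2}{t_s}\Big)\la (I+S_i)x,x\ra$$
for all $x\in \HH$. We take $x=(I+S_i)^{-1}y_i$ and see that the first factor on the right is an upper bound for $\la (I+S_i)^{-1}y_i,y_i\ra$. Since $\sum_j\la S_if_j,f_j\ra=\sum_st_s\rho(v_s)^2$, it follows that
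$$\la (I+S_i)^{-1}y_i,y_i\ra+\sum_j\la S_if_j,f_j\ra\le 3\delta.$$

Now let $S=S_1+\dots+S_l$. Then $(I+S)^{-1}\le (I+S_i)^{-1}$ for each $i$, and $I-(I+S)^{-1}\le S$. Therefore
$$\sum_i\la (I+S)^{-1}y_i,y_i\ra+\sum_j\la (I-(I+S)^{-1})f_j,f_j\ra\le 3l\delta.$$
By Lemma \ref{average} the left hand side is a convex combination of the numbers $\sum_i\dist(y_i,\HE_J)^2+\sum_j\|P_{\HE_J}f_j\|^2$, where each $\HE_J$ is spanned by a finite subset of $\HV$. One of these numbers is at most $3l\delta$.
\end{proof}

\section{Factorization of dominated functions}\label{SecDominated}

We return to the setting of the Introduction, and from now on \eqref{dominated} refers to the set $\HV=\bigcup_\lambda \HV_\lambda$.

An \emph{$m$-chart} is an open disc $U\subseteq \Omega$ together with analytic maps $z_1,\dots,z_m:U\to X$ that have pairwise disjoint ranges and satisfy $\varphi(z_i(\lambda))=\lambda$. In this case $U\subseteq \Omega_m$.

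\begin{lemma}\label{charts} Every point of $\Omega_m$ has a punctured neighborhood that is covered by $m$-charts. In particular, $\Omega_m$ is open.
\end{lemma}
\begin{proof} Let $w_1,\dots,w_m$ be distinct points with $\varphi(w_i)=\lambda_0$. As $X$ is connected, $\varphi$ is not constant near any $w_i$. Thus there are pairwise disjoint one-dimensional affine discs $D_i\subseteq X$, centered at $w_i$, such that $\varphi|D_i$ has no critical points other than possibly $w_i$. The open sets $\varphi(D_i)$ contain a common neighborhood of $\lambda_0$. Near each $\lambda\ne \lambda_0$ in this neighborhood every $\varphi|D_i$ has a local inverse.
\end{proof}

\begin{lemma}\label{factorization} Suppose that $\Omega\setminus\Omega_m$ is removable. Then there is a dense set of tuples $(f_1,\dots,f_m)\in \HH^m$ with the following property: every $g\in \HH$ that is dominated by $(f_1,\dots,f_m)$ is of the form
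$$g=\sum_{j=1}^m(h_j\circ\varphi)f_j, \quad\text{where } h_j\in H^\infty(\Omega),\ \|h_j\|_\infty\le 1.$$
\end{lemma}
\begin{proof} Let $W$ be the union of all $m$-charts, and choose countably many of them, $U_1,U_2,\dots$, that cover $W$. If $z_1,\dots,z_m$ are the maps that belong to $U_n$, then set
$$D_n(\lambda)=\det\big(f_j(z_i(\lambda))\big)_{i,j=1}^m, \quad \lambda\in U_n.$$
Since $\HH$ contains the polynomials, evaluation at $m$ distinct points maps $\HH$ onto $\C^m$. Hence the tuples for which $D_n$ is nonzero at the center of $U_n$ form a dense open subset of $\HH^m$. By Baire's theorem the tuples for which no $D_n$ vanishes identically are dense. We fix such a tuple, and we let $g$ be dominated by it.

Let $\lambda\in \Omega$. As $\HV_\lambda$ is a linear space, \eqref{dominated} shows that
$$(\la f_1,v\ra,\dots,\la f_m,v\ra)\mapsto \la g,v\ra, \quad v\in \HV_\lambda,$$
is a well-defined linear functional of norm at most $1$ on a subspace of $\C^m$. We extend it to $\C^m$ and take $v=k_w$. This gives a vector $q(\lambda)$ in the closed unit ball of $\C^m$ such that
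\begin{equation}\label{fiber} g(w)=\sum_{j=1}^m q_j(\lambda)f_j(w) \quad\text{whenever }\varphi(w)=\lambda.\end{equation}
If $\lambda\in U_n$ and $D_n(\lambda)\ne 0$, then $q(\lambda)$ can be computed by Cramer's rule from the equations \eqref{fiber} for $w=z_1(\lambda),\dots,z_m(\lambda)$. Thus $q$ is analytic on the open set $W'=\bigcup_n\{\lambda\in U_n: D_n(\lambda)\ne 0\}$.

Each point of $W$ has a punctured neighborhood in $W'$, and by Lemma \ref{charts} each point of $\Omega_m$ has a punctured neighborhood in $W$. So by Riemann's theorem $q_j|W'$ extends analytically to $W$ and then to $\Omega_m$. By hypothesis it extends further to a function $h_j\in H^\infty(\Omega)$. The set $W'$ is dense in $\Omega$, hence $\|h_j\|_\infty\le 1$. Finally, \eqref{fiber} says that $g=\sum_j(h_j\circ\varphi)f_j$ on the nonempty open set $\varphi^{-1}(W')$, and therefore on $X$.
\end{proof}

\begin{prop}\label{approximation} Suppose that $\Omega\setminus \Omega_m$ is removable, and let $\HQ$ be a subspace that is invariant for all $M_{h\circ\varphi}^*$, $h\in H^\infty(\Omega)$. If $y_1,\dots,y_l\in \HQ$, $f_1,\dots,f_m\in \HQ^\perp$, and $\varepsilon>0$, then there is an elementary subspace $\HE$ such that
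$$\dist(y_i,\HE)<\varepsilon \quad\text{and}\quad \|P_\HE f_j\|<\varepsilon\quad\text{for all } i \text{ and } j.$$
\end{prop}
\begin{proof} We may assume that $\|y_i\|\le 1$. Let $\delta>0$, and choose a tuple $(\tilde f_1,\dots,\tilde f_m)$ as in Lemma \ref{factorization} with $\sum_j\|\tilde f_j-f_j\|\le \delta$. If $g$ is dominated by this tuple, then $g=\sum_j(h_j\circ\varphi)\tilde f_j$ with $\|h_j\|_\infty\le 1$. Since $(h_j\circ\varphi)f_j\in \HQ^\perp$, we obtain
$$|\la g,y_i\ra|=\Big|\sum_j\la (h_j\circ\varphi)(\tilde f_j-f_j),y_i\ra\Big|\le \delta.$$
Hence Lemma \ref{selection} provides an elementary $\HE$ with $\dist(y_i,\HE)\le\sqrt{3l\delta}$ and $\|P_\HE f_j\|\le \sqrt{3l\delta}+\delta$. It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}] Let $\{y_i\}$ be a dense sequence in $\HQ$. In case (a) use Proposition \ref{approximation} to find elementary subspaces $\HE_n$ with $\dist(y_i,\HE_n)<1/n$ for $i\le n$ and $\|P_{\HE_n}f_j\|<1/n$ for $j\le m$. Then $P_{\HE_n}y\to y$ for all $y\in \HQ$. As $\HE_n$ is invariant for $M_{h\circ \varphi}^*$, we also have
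$$\|P_{\HE_n}(h\circ\varphi)f_j\|=\|P_{\HE_n}M_{h\circ\varphi}P_{\HE_n}f_j\|\le \|h\|_\infty/n.$$
Thus $P_{\HE_n}\to 0$ on a dense subset of $\HQ^\perp$, and hence on $\HQ^\perp$.

In case (b) let $\{f_j\}$ be a dense sequence in $\HQ^\perp$, and at the $n$-th step apply the Proposition with $l=m=n$ and $\varepsilon=1/n$.
\end{proof}

\section{Invariant subspaces of finite codimension}\label{SecFinite}

The operator $M_\varphi^*$ may have eigenvectors that do not come from reproducing kernels. On $H^2$ this happens whenever $\varphi-\lambda$ has a singular inner factor, and then $\lambda$ may lie on the boundary of $\Omega$. We will now see that such eigenvectors do not produce any further lower limits. The tool is Vitushkin's localization, see \cite[Chapter VIII]{Gam}.

\begin{lemma}\label{localization} Let $W\subseteq \C$ be open, $h\in H^\infty(W)$, and let $F\subseteq \C$ be finite. Then there are open sets $V_n\supseteq F$ and functions $h_n\in H^\infty(W\cup V_n)$ such that $\sup_n\|h_n\|_\infty<\infty$ and $h_n\to h$ pointwise on $W$.
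\end{lemma}
\begin{proof} Set $h=0$ off $W$, and let $V_n=\{z:\dist(z,F)<1/n\}$. Choose smooth functions $0\le \chi_n\le 1$ that equal $1$ on $V_n$, vanish where $\dist(z,F)\ge 2/n$, and satisfy $|\overline\partial\chi_n|\le Cn$. Define
$$h_n(z)=(1-\chi_n(z))h(z)+\frac1\pi\int_\C\frac{h(\zeta)\,\overline\partial\chi_n(\zeta)}{z-\zeta}\,dA(\zeta).$$
Then $h_n$ is continuous on $W\cup V_n$, and $\overline\partial h_n=(1-\chi_n)\overline\partial h$ in the sense of distributions. Hence $h_n$ is analytic on $W\cup V_n$. The integrals are bounded independently of $n$ and $z$, and they tend to $0$ if $z\notin F$. So $h_n\to h$ on $W\setminus F$, and by Vitali's theorem on $W$.
\end{proof}

We will use repeatedly that a bounded sequence in $\HH$ converges weakly to $f\in \HH$, if it converges to $f$ pointwise on a nonempty open subset of $X$.

\begin{lemma}\label{finitecodim} If $\HN$ is an $M_\varphi$-invariant subspace of finite codimension, then $(h\circ\varphi)\HN\subseteq \HN$ for all $h\in H^\infty(\Omega)$.
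\end{lemma}
\begin{proof} Let $p$ be the characteristic polynomial of the operator that $M_\varphi$ induces on $\HH/\HN$. Then $(p\circ\varphi)\HH\subseteq \HN$. Apply Lemma \ref{localization} with $W=\Omega$ and the zero set of $p$. Each $h_n$ is analytic near the zeros of $p$, so that $h_n=p_n+p\tilde h_n$ for a polynomial $p_n$ and some $\tilde h_n\in H^\infty(\Omega)$. If $f\in \HN$, then
$$(h_n\circ\varphi)f=(p_n\circ\varphi)f+(p\circ\varphi)(\tilde h_n\circ\varphi)f\in \HN,$$
and these functions converge weakly to $(h\circ\varphi)f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subspaces}] The implication (ii) $\Rightarrow$ (i) is trivial. By Lemma \ref{finitecodim} each finite dimensional $M_\varphi^*$-invariant subspace is invariant for $M_{h\circ\varphi}^*$. This passes to lower limits, so (i) $\Rightarrow$ (iii).

For (iii) $\Rightarrow$ (ii) we use a diagonal selection as in \cite[Lemma 1]{Shi00}. Let $\{y_i\}$ be dense in $\HQ$, and let $\{f_n\}$ be a sequence in which each element of a countable dense subset of $\HQ^\perp$ occurs infinitely often. Since $\Omega_1=\Omega$, Proposition \ref{approximation} applies with $m=1$. Thus there are elementary subspaces $\HE_n$ with $\dist(y_i,\HE_n)<1/n$ for $i\le n$ and $\|P_{\HE_n}f_n\|<1/n$. Then $\HQ\subseteq \liminf\HE_n$. Conversely, if $y\in \liminf\HE_n$, then
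$$|\la f_n,y\ra|\le \|y\|/n+\|f_n\|\dist(y,\HE_n).$$
We let $n\to\infty$ along subsequences on which $f_n$ is constant, and we conclude that $y$ is orthogonal to $\HQ^\perp$.
\end{proof}

\section{Weak* density of polynomials}\label{SecWeakStar}

Write $P^\infty(\Omega)$ for the weak* closure of the polynomials in $H^\infty(\Omega)$. Recall that a sequence in $H^\infty(\Omega)$ converges weak*, if and only if it converges boundedly and pointwise. By the Krein-\v{S}mulian theorem a linear manifold is weak* closed, whenever it is closed under such limits.

We need two known results. The first is Sarason's description of $P^\infty(\mu)$, in the case where $\mu$ is area measure on a bounded domain, see \cite{Sar72} or \cite[Chapter VI]{Con}.

\begin{theorem}\label{Sarason} There is a bounded simply connected domain $G\supseteq\Omega$ such that the polynomials are weak* dense in $H^\infty(G)$ and such that restriction maps $H^\infty(G)$ isometrically onto $P^\infty(\Omega)$.
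\end{theorem}

The second is the reflexivity theorem of Brown and Chevreau, \cite{BC}, combined with the fact that the weak operator closed algebra generated by the operators in question is the range of their functional calculus, \cite{Ber,Che}.

\begin{theorem}\label{reflexive} Let $T$ be a completely non-unitary contraction such that $\|u(T)\|=\|u\|_\infty$ for all $u\in H^\infty(\D)$. If a bounded operator $A$ leaves every $T$-invariant subspace invariant, then $A=u(T)$ for some $u\in H^\infty(\D)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}] (ii) $\Rightarrow$ (i): Let $\HM$ be invariant for $M_\varphi$. The functions $h\in H^\infty(\Omega)$ with $(h\circ\varphi)\HM\subseteq \HM$ form a linear manifold that contains the polynomials and is closed under bounded pointwise limits. By (ii) it is all of $H^\infty(\Omega)$. Hence Theorem \ref{subspaces} applies to $\HQ=\HM^\perp$.

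(i) $\Rightarrow$ (ii): Let $G$ be as in Theorem \ref{Sarason}, let $\tau:G\to \D$ be a conformal map, and set $\psi=\tau\circ\varphi$ and $T=M_\psi$. Then $T$ is a contraction with $T^*k_w=\overline{\psi(w)}k_w$ and $|\psi(w)|<1$. Thus $T^{*n}\to 0$ strongly, $T$ is completely non-unitary, and $u(T)=M_{u\circ\psi}$ for $u\in H^\infty(\D)$. By Theorem \ref{Sarason}
$$\|u(T)\|=\sup_\Omega|u\circ\tau|=\sup_G|u\circ\tau|=\|u\|_\infty.$$
Let $h\in H^\infty(\Omega)$. Every $T$-invariant subspace is invariant for $\tau^{-1}(T)=M_\varphi$. By (i) and Theorem \ref{subspaces} it is then invariant for $M_{h\circ\varphi}$. Now Theorem \ref{reflexive} gives $u\in H^\infty(\D)$ with $h\circ\varphi=u\circ\tau\circ\varphi$. Hence $h=(u\circ\tau)|\Omega\in P^\infty(\Omega)$.

(ii) $\Rightarrow$ (iii): Since the polynomials are weak* dense in $H^\infty(G)$, the function $\sigma=\tau^{-1}$ is a weak* generator with range $G$. By (ii) and Theorem \ref{Sarason} every function in $H^\infty(\Omega)$ extends analytically to $G$. If $a\in G\setminus\overline\Omega$, then $1/(z-a)$ would have no such extension. Thus $G\setminus\Omega$ is nowhere dense, and it is removable.

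(iii) $\Rightarrow$ (ii): Composition with $\sigma$ is a weak* homeomorphism from $H^\infty(\sigma(\D))$ onto $H^\infty(\D)$, so the polynomials are weak* dense in the first space. Restriction to $\Omega$ is weak* continuous, and by (iii) it maps $H^\infty(\sigma(\D))$ onto $H^\infty(\Omega)$.
\end{proof}

\section{Spaces of Bergman type}\label{SecBergman}

Throughout this section $X=\D$ and $\HH$ is of Bergman type. The sufficiency of the conditions in Theorem \ref{BergmanStrong} follows from Theorems \ref{main}, \ref{subspaces}, and \ref{strong}(b). The necessity of the first condition follows from Theorem \ref{main}. So we will assume that $\Omega\setminus\Omega_m$ fails to be removable for some $m$, and we will exhibit an invariant subspace of $M_\varphi$ that is not a strong limit of invariant subspaces of finite codimension.

For $\varphi(z)=z$ the obstruction is that a subspace of index one contains $(f_1(\lambda)f_2-f_2(\lambda)f_1)/(z-\lambda)$ whenever it contains $f_1$ and $f_2$, see \cite{Ric}. In general $\varphi-\lambda$ need not be bounded below near $\T$ for any $\lambda$, and we will replace the simple pole by a bounded analytic function with singularities on a set of positive analytic capacity.

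For $\zeta\in \D$ let $L_\zeta=L(I-\zeta L)^{-1}$. This operator depends analytically on $\zeta$. If $f=(I-\zeta L)g$, then $f=g(0)+(z-\zeta)Lg$, and hence
$$L_\zeta f=\frac{f-f(\zeta)}{z-\zeta}.$$

\begin{lemma}\label{annulus} Let $0<r_0<r<1$, let $b_1,\dots,b_m$ be bounded and analytic in the annulus $r_0<|z|<1$, and let $f_1,\dots,f_m\in \HH$. Suppose that $\sum_jb_jf_j$ extends to an analytic function $F$ on $\D$. Then $F\in \HH$ and
\begin{equation}\label{contour} F=\sum_j b_j^+f_j+\frac1{2\pi i}\int_{|\zeta|=r}\sum_j b_j(\zeta)L_\zeta f_j\,d\zeta,\end{equation}
where $b_j^+\in H^\infty(\D)$ consists of the terms of nonnegative degree in the Laurent series of $b_j$. Furthermore, $\|F\|\le C\sum_j\|b_j\|_\infty\|f_j\|$, where $C$ depends only on $r$ and $\HH$.
\end{lemma}
\begin{proof} For $r<|z|<1$ we have
$$b_j(z)=b_j^+(z)+\frac{1}{2\pi i}\int_{|\zeta|=r}\frac{b_j(\zeta)}{z-\zeta}\,d\zeta \quad\text{and}\quad \int_{|\zeta|=r}\frac{F(\zeta)}{z-\zeta}\,d\zeta=0.$$
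The first identity and the maximum principle show that $\|b_j^+\|_\infty\le C\|b_j\|_\infty$. We multiply the first identity by $f_j(z)$, sum over $j$, and use the second. This proves \eqref{contour} for $r<|z|<1$. The right hand side of \eqref{contour} is an element of $\HH$ that satisfies the asserted estimate.
\end{proof}

Let $m$ be the smallest integer for which $\Omega\setminus\Omega_m$ is not removable. Then $m\ge 2$. We claim that there is an $(m-1)$-chart $U$ such that $U\setminus \Omega_m$ is not removable. Otherwise every function in $H^\infty(\Omega_m)$ would extend to the union of the $(m-1)$-charts, then to $\Omega_{m-1}$ by Lemma \ref{charts} and Riemann's theorem, and then to $\Omega$ by the minimality of $m$. At each step only a nowhere dense set would be added, so $\Omega\setminus\Omega_m$ would be removable.

We fix such a chart, with maps $z_1,\dots,z_{m-1}$, and a compact set $K\subseteq U\setminus\Omega_m$ of positive analytic capacity. Let $U_0$ be a smaller concentric disc that contains $K$. Points of $K$ have no preimages other than those given by the chart, so
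$$\varphi^{-1}(K)=\bigcup_{i=1}^{m-1}z_i(K)$$
is a compact subset of $\D$. We also fix $r_0<r<1$ such that the sets $z_i(\overline{U_0})$ are contained in $r_0\D$.

Let $f=(f_1,\dots,f_m)\in \HH^m$. For $\lambda\in U$ let $\Delta_j(\lambda)$ be $(-1)^j$ times the determinant that results from deleting the $j$-th column of the $(m-1)\times m$ matrix $(f_j(z_i(\lambda)))_{i,j}$. Then
\begin{equation}\label{cofactor}\sum_{j=1}^m\Delta_j\cdot (f_j\circ z_i)=0 \quad\text{on } U,\quad i=1,\dots,m-1.\end{equation}
Given $h\in H^\infty(\C\setminus K)$, we split the Laurent series of $h\Delta_j$ in the annulus $U\setminus\overline{U_0}$ as
\begin{equation}\label{split} h\Delta_j=q_j+s_j,\end{equation}
where $s_j$ is analytic in $U$, and $q_j$ is analytic outside $\overline{U_0}$ and vanishes at infinity. Formula \eqref{split} extends $q_j$ analytically to $\C\setminus K$. Cauchy's formula for $s_j$ and the maximum principle for $q_j$ show that
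$$\sup_{\C\setminus K}|q_j|\le C\|h\|_\infty\prod_{i\ne j}\|f_i\|.$$
Now define
\begin{equation}\label{defA} A_h(f)=\sum_{j=1}^m(q_j\circ\varphi)f_j \quad\text{on } \D\setminus\varphi^{-1}(K).\end{equation}
By \eqref{cofactor} and \eqref{split} this function equals $-\sum_j(s_j\circ\varphi)f_j$ on $z_i(U\setminus K)$. The last sum is analytic on the open set $z_i(U)$, so $A_h(f)$ extends analytically to $\D$. It follows from Lemma \ref{annulus} that $A_h:\HH^m\to \HH$ is a multilinear map with
\begin{equation}\label{boundA}\|A_h(f)\|\le C\|h\|_\infty\prod_{j=1}^m\|f_j\|.\end{equation}

\begin{lemma}\label{closedunderA} If $\HN$ is an $M_\varphi$-invariant subspace of finite codimension and $f\in \HN^m$, then $A_h(f)\in \HN$.
\end{lemma}
\begin{proof} Let $p$ be a nonzero polynomial with $(p\circ\varphi)\HH\subseteq \HN$. First assume that $h\in H^\infty(\C\setminus K_0)$ for a compact set $K_0\subseteq K$ that contains no zero of $p$. Then the above construction applies with $K_0$ in place of $K$, and it produces the same function $A_h(f)$. We can write $q_j=p_j+p\tilde q_j$, where $p_j$ is a polynomial and $\tilde q_j$ is bounded and analytic on $\Omega\setminus K_0$. On $\D\setminus\varphi^{-1}(K_0)$ the function $F=\sum_j(\tilde q_j\circ\varphi)f_j$ satisfies
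$$A_h(f)=\sum_j(p_j\circ\varphi)f_j+(p\circ\varphi)F.$$
Since $p\circ\varphi$ has no zeros on $\varphi^{-1}(K_0)$, this identity extends $F$ analytically to $\D$. By Lemma \ref{annulus} we have $F\in \HH$, and hence $A_h(f)\in \HN$.

For general $h$ apply Lemma \ref{localization} with $W=\C\setminus K$ and the zero set of $p$. The first case applies to each $h_n$ with $K_0=K\setminus V_n$. By dominated convergence in Cauchy's formula the functions $q_j$ formed with $h_n$ converge on $\C\setminus K$ to those formed with $h$. Thus $A_{h_n}(f)\to A_h(f)$ pointwise for $r_0<|z|<1$, and by \eqref{boundA} the convergence holds weakly in $\HH$.
\end{proof}

Since $K$ has positive analytic capacity, there is $h\in H^\infty(\C\setminus K)$ that is not constant near infinity. After replacing $h$ by $e^h$, if necessary, we may assume that
\begin{equation}\label{notrational} h \text{ does not agree with a rational function on } \C\setminus\overline{U_0}.\end{equation}
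The functions $\zeta\mapsto \la L_\zeta f,y\ra$ in the next proof are familiar from the theory of pseudocontinuations, see \cite{ARR}.

\begin{lemma}\label{notclosedunderA} Let $\HM$ be an $M_z$-invariant subspace with $\dim \HM\ominus z\HM\ge m$, and let $h$ satisfy \eqref{notrational}. Then there is $f\in \HM^m$ with $A_h(f)\notin \HM$.
\end{lemma}
\begin{proof} Note that $\HM$ is invariant under $H^\infty(\D)$, and that $z\HM$ is closed because $LM_z=I$. Choose $\lambda\in U$ such that none of the points $z_i(\lambda)$ is a common zero of $\HM$. Evaluation at these points maps $\HM$ onto $\C^{m-1}$. Hence the tuples $f\in \HM^m$ for which some $\Delta_j(\lambda)$ is nonzero form a dense open subset of $\HM^m$. The same is true of the tuples that are linearly independent modulo $z\HM$. We take $f$ with both properties, and we suppose that $A_h(f)\in \HM$.

Set $b_j=q_j\circ\varphi$, and for $y\in \HM^\perp$ and $\zeta\in \D$ set $\psi_j^y(\zeta)=\la L_\zeta f_j,y\ra$. For $n\ge 0$ we apply \eqref{contour} to $z^nA_h(f)=\sum_j z^nb_jf_j$ and take the inner product with $y$. Since $z^nA_h(f)$ and $(z^nb_j)^+f_j$ are in $\HM$, we obtain
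$$\int_{|\zeta|=r}\zeta^n\sum_jb_j(\zeta)\psi_j^y(\zeta)\,d\zeta=0,\quad n\ge 0.$$
Thus for every $y\in \HM^\perp$ the function $\sum_jb_j\psi_j^y$ extends analytically from the annulus $r_0<|\zeta|<1$ to $\D$. We already know that $\sum_jb_jf_j$ does.

The vectors $(f_j(0))_j$ and $(\psi_j^y(0))_j$, $y\in \HM^\perp$, span $\C^m$. Indeed, if $\sum_j c_jf_j(0)=0$ and $\sum_j c_j\psi_j^y(0)=0$ for all $y$, then $g=\sum_jc_jf_j$ satisfies $g(0)=0$ and $Lg\in \HM$. Hence $g\in z\HM$, and so all $c_j$ are zero. We select $m$ of these vectors that are linearly independent and apply Cramer's rule to the corresponding sums. This shows that each $b_j$ agrees in the annulus with a function $B_j$ that is meromorphic on $\D$.

The sets $z_i(\overline{U_0})$ are pairwise disjoint closed Jordan domains, so their complement in $\D$ is connected. As $b_j$ is analytic on this complement, it equals $B_j$ there. In particular, $q_j=B_j\circ z_1$ on $U\setminus\overline{U_0}$. Now choose $j$ such that $\Delta_j$ is not identically zero. By \eqref{split}
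$$h=\frac{B_j\circ z_1+s_j}{\Delta_j}\quad\text{on } U\setminus\overline{U_0},$$
and the right hand side is meromorphic on $U$. So the restriction of $h$ to $\C\setminus\overline{U_0}$ extends to a meromorphic function on the Riemann sphere. This contradicts \eqref{notrational}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BergmanStrong}] The operator $M_z$ is a contraction with an isometric $H^\infty$ functional calculus, and both $M_z^n$ and $M_z^{*n}$ tend to $0$ strongly. By a theorem of Apostol, Bercovici, Foias, and Pearcy every such operator has invariant subspaces of arbitrarily large index, see \cite{ABFP} and \cite{BFP}. So there is an $M_z$-invariant subspace $\HM$ with $\dim\HM\ominus z\HM\ge m$. It is also invariant for $M_\varphi$. Let $h$ and $f$ be as in Lemma \ref{notclosedunderA}.

If $M_\varphi^*$ had strong approximate spectral synthesis, then there would be $M_\varphi$-invariant subspaces $\HN_n$ of finite codimension with $P_{\HN_n}\to P_\HM$ strongly. By Lemma \ref{closedunderA} the function
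$$F_n=A_h(P_{\HN_n}f_1,\dots,P_{\HN_n}f_m)$$
belongs to $\HN_n$, and by \eqref{boundA} we have $F_n\to A_h(f)$ in norm. Hence $P_\HM A_h(f)=\lim P_{\HN_n}F_n=A_h(f)$, which is a contradiction.
\end{proof}

\section{Examples}\label{SecExamples}

In this section $\HH$ is an admissible space on $\D$. If $\varphi$ is univalent, then Theorem \ref{main} says that $M_\varphi^*$ has weak approximate spectral synthesis exactly when $\varphi$ is a weak* generator. The property can fail even for entire symbols that are univalent in $\D$.

\begin{example} Let $\varphi(z)=e^{az}$, $a\ne 0$. Then $M_\varphi^*$ has weak approximate spectral synthesis, if and only if $|a|<\pi$.

Indeed, if $|a|<\pi$, then $\Omega$ is a Jordan domain. If $|a|\ge \pi$, then $\Omega$ contains $\T\setminus\{-1\}$. The functional $h\mapsto\int_{\T\setminus\{-1\}}h(\lambda)\,d\lambda$ is continuous under bounded pointwise convergence in $\Omega$, so its kernel is weak* closed. This kernel contains the polynomials, but it does not contain $1/\lambda\in H^\infty(\Omega)$.
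\end{example}

\begin{example} Let $K\subseteq \D$ be a nonempty compact set such that $\D\setminus K$ is connected, and let $\varphi:\D\to \D\setminus K$ be a universal covering map. Then $\Omega_m=\Omega$ for all $m$, so weak and strong approximate spectral synthesis for $M_\varphi^*$ are equivalent. Every simply connected domain that contains $\D\setminus K$ contains $\D$. Hence by Theorem \ref{main} the two properties hold, if and only if $K$ has analytic capacity zero.

For instance, they fail whenever $K$ is a subset of a line of positive length. They hold when $K$ is the four corner Cantor set, although that set has positive length as well. See \cite{Gar72} for these facts about analytic capacity.
\end{example}

\begin{example} Let $\HH=H^2$ and let $\varphi$ be a Blaschke product of degree $n$. Then $M_\varphi$ is a unilateral shift of multiplicity $n$, and by the Beurling-Lax theorem each of its invariant subspaces is generated by $n$ functions. Since $\D\setminus\Omega_n$ is finite, Theorem \ref{strong}(a) recovers the fact that $M_\varphi^*$ has strong approximate spectral synthesis. In contrast, by Corollary \ref{inner} the same symbol never has this property on a space of Bergman type.
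\end{example}

Thus on $H^2$ the conditions of Theorem \ref{BergmanStrong} are sufficient, but not necessary. We do not know the answer to the following.

\begin{ques}\label{HardyQuestion} For which $\varphi\in H^\infty(\D)$ does $M_\varphi^*$ have strong approximate spectral synthesis on $H^2$?
\end{ques}

\end{document}
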